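\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[A short proof of sharp gradient integrability]{A short proof of sharp gradient integrability for $(s,p)$-Poisson type equations}
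\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp local $W^{1,q}$-estimate of B\"ogelein, Duzaar, Liao and Moring for fractional $p$-Laplace type equations with H\"older coefficients and $L^r$-data, in the full range $p>1$, $sp'>1$. The solution is controlled by a telescoping sum of its $(s,p)$-harmonic replacements on dyadic cubes. The argument needs no higher differentiability of the solution, no level set estimates, and no Lipschitz or $C^{1,\alpha}$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the $p$-Poisson equation $-\Delta_pu=f$, a datum in $L^r$ with $r<n$ not too small produces a gradient in $L^{\frac{rn(p-1)}{n-r}}$. When $p=2$ this follows from the theory of Calder\'on and Zygmund \cite{CZ} and Sobolev's embedding. For $p\ne2$ it belongs to the nonlinear theory begun by Iwaniec \cite{Iw}. The usual proofs, as in \cite{AM,CP}, compare $\nabla u$ with the gradient of a $p$-harmonic function and convert this comparison into an estimate on level sets. For fractional equations the first step is not directly available: testing the equation compares derivatives of order $s<1$, and a weak solution is not known beforehand to have a gradient.

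\subsection{Fractional $p$-Poisson type equations}
Let $\Omega\subset\R^n$ be bounded and open, $p>1$, $p'=\frac{p}{p-1}$ and $s\in(0,1)$. We consider
\begin{equation}\label{eq:main}
 (-a\Delta_p)^su(x):=\mathrm{p.v.}\int_{\R^n}a(x,y)\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\dd y=f(x)
\end{equation}
in $\Omega$. The coefficient $a$ is measurable and symmetric, and there are $C_1\ge C_o>0$, $R_o>0$ and $\chi\in(0,1)$ such that
\begin{equation}\label{eq:a}
\left\{
\begin{array}{ll}
 C_o\le a\le C_1&\text{a.e.\ in }\R^n\times\R^n,\\[4pt]
 \displaystyle\sup_{x,y\in B_R(z)}|a(x,y)-a(z,z)|\le C_1R^\chi&\text{for }z\in\Omega,\ R\in(0,R_o].
\end{array}
\right.
\end{equation}
The purpose of this paper is a new proof of the following result of B\"ogelein, Duzaar, Liao and Moring \cite[Theorem~1.1]{BDLM26}. The notation is explained in \S\,\ref{S:prelim}.

\begin{theorem}\label{thm:main}
Let $p>1$ and $s\in(0,1)$ with $sp'>1$, assume \eqref{eq:a}, and let $f\in L^r_{\loc}(\Omega)$ with
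\begin{equation}\label{eq:r}
 \max\bigg\{1,\frac{np}{(p-1)[n+p(sp'-1)]}\bigg\}<r<\frac{n}{(p-1)(sp'-1)}.
\end{equation}
Then every local weak solution $u$ of \eqref{eq:main} satisfies
\[
 u\in W^{1,q}_{\loc}(\Omega),\qquad q=\frac{rn(p-1)}{n-r(p-1)(sp'-1)}.
\]
Moreover, there is $c=c(n,p,s,C_o,C_1,\chi,r)$ such that for every ball $B_R\Subset\Omega$ with $R\le\min\{1,R_o\}$,
\begin{equation}\label{eq:est}
\begin{aligned}
 \bigg[\fint_{B_{\frac12R}}|\nabla u|^q\dd x\bigg]^{\frac1q}
 &\le c\,R^{s-1-\frac np}[u]_{W^{s,p}(B_R)}
 +\frac cR\bigg[\fint_{B_R}|R^{sp}f|^r\dd x\bigg]^{\frac1{r(p-1)}}\\
 &\quad+\frac cR\Tail\big(u-(u)_{B_R};B_R\big).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
We have $q>p$, so by \eqref{eq:poin} below the first term on the right of \eqref{eq:est} is at most $c\,[\fint_{B_R}|\nabla u|^p\dd x]^{1/p}$. This gives the estimate as stated in \cite{BDLM26}, with the admissible radius $\widetilde R_o=\min\{1,R_o\}$. An example in \cite[\S\,1.2]{BDLM26} addresses the optimality of $q$.
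\end{remark}

The gradient theory for $(s,p)$-harmonic functions, that is, for $a\equiv1$ and $f\equiv0$, starts with Brasco and Lindgren \cite{BL}. Higher differentiability was obtained in \cite{BDLMS1,BDLMS2,DKLN-diff}, and the first two of these papers reach every finite integrability exponent. Lipschitz and $C^{1,\alpha}$-estimates came later; see \cite{BT,GJS,LOS}. For the inhomogeneous equation, Theorem~\ref{thm:main} was preceded by the non-sharp estimate of \cite{BDLM25}. Sharp estimates below the gradient level are due to Diening and Nowak \cite{DN} for $p\ge2$ and to Sen and Sk \cite{SS} for $p<2$.

For $a\equiv1$, $p>2$ and zero exterior values, Li and Zhang \cite{LZ1,LZ2} recently bounded $|\nabla u|$ pointwise by Wolff and Riesz potentials of measure data. In that setting their results are finer than Theorem~\ref{thm:main}. They rest on the $C^{1,\alpha}$-estimate of \cite{GJS} and on a decay estimate for an affine excess, which in turn uses linear Schauder theory.

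\subsection{Comments on techniques}
The proof in \cite{BDLM26} has three stages. First, $u\in W^{1+\gamma,p}_{\loc}$ is established by an atomic decomposition and an iteration of finite differences, once for constant and once for variable coefficients. Next, interpolation gives an estimate for $\nabla u-\nabla v$, where $v$ is a replacement of $u$. Finally, a stopping time argument yields estimates on level sets.

We avoid these stages by never comparing $\nabla u$ with anything. To each dyadic cube $Q$ we attach an $(s,p)$-harmonic replacement $v_Q$, and we compare $v_Q$ with the replacement $v_{\widehat Q}$ of the parent cube. Both are close to $u$ in $L^p$, and both are regular because they solve the homogeneous equation. Interpolation therefore gives, in an averaged $L^{2q}$-norm,
\[
 |\nabla v_Q-\nabla v_{\widehat Q}|\lesssim\Lambda^{1-\theta}\,\sfF^{\theta}.
\]
Here $\Lambda$ is a maximal function of the scaled energy of $u$, $\sfF$ is the scaled size of $f$ near $Q$, and $\theta>0$ is small. The small power costs nothing. At almost every point $\sfF$ decays geometrically on both sides of one critical scale, so every positive power of it can be summed over the scales. The telescoping sum of these increments controls $\Lambda$ in return, and we arrive at
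\[
 \|\Lambda\|_{L^q}\le c+c\,\|\Lambda\|_{L^q}^{1-\theta}.
\]
Only finitely many generations of cubes are used at a time, so both sides are finite, and existence and integrability of $\nabla u$ follow together. Since we can afford to lose powers, a single energy comparison also covers all $p>1$ and the coefficient.

The only regularity theory we quote is Theorem~\ref{thm:hom}. It concerns the homogeneous equation with $a\equiv1$ and comes from the published papers \cite{BDLMS1,BDLMS2,DKP}, on which \cite{BDLM26} relies as well. No result of \cite{BDLM25,BDLM26} is used. The higher differentiability theorem of \cite{BDLM26} is of independent interest and is not reproved.

Several ingredients have a history. Interpolation between a zero order comparison and higher differentiability appears in \cite{DKLN-pot,BDLM25,BDLM26}, where it is applied to $u-v$. Differences of consecutive replacements are familiar from Schauder theory \cite{Wang} and nonlinear potential theory \cite{KM}. Replacements on dyadic cubes are combined with duality in the sparse bounds of \cite{SWW} for local equations. Maximal functions similar to $\Lambda$ are used in \cite{DN}. Lemma~\ref{lem:dual} is a standard duality argument, cf.\ \cite{Bo,ST}, and Lemma~\ref{lem:hedberg} is Hedberg's argument \cite{He}. Our contribution is the way they are combined: the interpolation is applied to two replacements, and the resulting sublinear estimate closes on itself.

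\section{Notation and preliminaries}\label{S:prelim}

Balls are open, $\rho$ denotes the radius of the ball $B$, and $\lambda B$ is the concentric ball of radius $\lambda\rho$. We write $(h)_B$ for the mean of $h$ on $B$, and
\[
 \|h\|_{t;B}:=\bigg[\fint_B|h|^t\dd x\bigg]^{\frac1t},\qquad
 [h]_{W^{\gamma,t}(B)}:=\bigg[\iint_{B\times B}\frac{|h(x)-h(y)|^t}{|x-y|^{n+\gamma t}}\dd x\dd y\bigg]^{\frac1t}.
\]
We abbreviate
\[
 J(\xi):=|\xi|^{p-2}\xi,\qquad \delta h(x,y):=h(x)-h(y),\qquad \mathrm d\mu:=\frac{\mathrm dx\dd y}{|x-y|^{n+sp}}.
\]
The space $L^{p-1}_{sp}(\R^n)$ consists of the functions $h$ for which $|h(y)|^{p-1}(1+|y|)^{-n-sp}$ is integrable on $\R^n$. For $B=B_\rho(z)$ we set
\[
 \Tail(h;B):=\bigg[\rho^{sp}\int_{\R^n\setminus B}\frac{|h(y)|^{p-1}}{|y-z|^{n+sp}}\dd y\bigg]^{\frac1{p-1}}.
\]
Finally, $\phi_t(x)=t^{-n}\phi(x/t)$ is a standard mollifier supported in $B_t(0)$.

\begin{definition}
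Let $f$ be as in Theorem~\ref{thm:main}. A \emph{local weak solution} of \eqref{eq:main} is a function $u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ such that
\[
 \iint_{\R^n\times\R^n}a\,J(\delta u)\,\delta\varphi\dd\mu=2\int_\Omega f\varphi\dd x
\]
for all $\varphi\in W^{s,p}(\R^n)$ with compact support in $\Omega$. If $a\equiv1$ and $f\equiv0$, we call $u$ \emph{$(s,p)$-harmonic} in $\Omega$.
\end{definition}

\subsection{An algebraic inequality}

\begin{lemma}\label{lem:alg}
For $p>1$, $\xi,\zeta\in\R$ and $\eps\in(0,1]$ we have
\[
 |\xi-\zeta|^p\le\eps|\xi|^p+\frac{c(p)}{\eps}\big(J(\xi)-J(\zeta)\big)(\xi-\zeta).
\]
\end{lemma}

\begin{proof}
We use the standard bound $(J(\xi)-J(\zeta))(\xi-\zeta)\ge c^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$, which settles the case $p\ge2$. If $p<2$, we may assume $|\xi-\zeta|^p>\eps|\xi|^p$. Then $|\xi|+|\zeta|\le3\eps^{-1/p}|\xi-\zeta|$, and the claim follows from $\eps^{(2-p)/p}\ge\eps$.
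\end{proof}

\subsection{Fractional Sobolev spaces}
We normalize the energy so that it scales like a gradient:
\[
 \sfE(h;B):=\rho^{s-1}|B|^{-\frac1p}[h]_{W^{s,p}(B)}.
\]
If $B'\subset B$ have comparable radii, then $\sfE(h;B')\le c\,\sfE(h;B)$ and $\|h\|_{t;B'}\le c\|h\|_{t;B}$; we use this without comment. The fractional Poincar\'e inequality and the embedding $W^{1,p}\hookrightarrow W^{s,p}$ read
\begin{equation}\label{eq:poin}
 \|h-(h)_B\|_{p;B}\le c\rho\,\sfE(h;B),\qquad \sfE(h;B)\le c\,\|\nabla h\|_{p;B}.
\end{equation}
If $w\in W^{s,p}(B)$ vanishes outside $\frac12B$, then $|(w)_B|\le c\|w-(w)_B\|_{p;B}$. Hence the fractional Sobolev embedding \cite{DPV} gives
\begin{equation}\label{eq:sob}
 \|w\|_{t;B}\le c\rho\,\sfE(w;B)\qquad\text{for }t\in[1,\infty)\text{ with }\tfrac1t>\tfrac1p-\tfrac sn .
\end{equation}

\begin{lemma}\label{lem:interp}
Let $\ell\in[1,\infty)$, $\gamma\in(0,1)$ and $h\in W^{1+\gamma,\ell}(2B)$. Then, for all $t\in(0,1]$,
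\[
 \|\nabla h\|_{\ell;B}\le c\,t^\gamma\rho^{\gamma-\frac n\ell}[\nabla h]_{W^{\gamma,\ell}(2B)}+c\,t^{-n-1}\rho^{-1}\|h\|_{1;2B},
\]
where $c=c(n,\ell,\gamma)$.
\end{lemma}

\begin{proof}
By scaling let $\rho=1$. On $B$ write $\nabla h=(\nabla h-\nabla h*\phi_t)+h*\nabla\phi_t$. By Jensen's inequality, the $\ell$-th power of the first term at $x$ is at most
\[
 c\,t^{\gamma\ell}\int_{B_t(x)}\frac{|\nabla h(x)-\nabla h(y)|^\ell}{|x-y|^{n+\gamma\ell}}\dd y,
\]
which we integrate over $B$. The second term is bounded by $c\,t^{-n-1}\|h\|_{L^1(2B)}$.
\end{proof}

\subsection{Maximal functions}
For $t\ge1$ let $M_th(x):=\sup_{B\ni x}\|h\|_{t;B}$. By the Hardy--Littlewood theorem, $M_t$ is bounded on $L^{\tau}(\R^n)$ for $\tau>t$. For a cube $Q$, let $B_Q\supset Q$ be the concentric ball whose radius is the diameter of $Q$.

\begin{lemma}\label{lem:dual}
Let $1<q<\ell<\infty$. For each $Q$ in a finite family of cubes, let $g_Q\in L^\ell(\R^n)$ be non-negative and vanish outside $B_Q$. Then
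\[
 \Big\|\sum_Qg_Q\Big\|_{L^q(\R^n)}\le c(n,q,\ell)\,\Big\|\sum_Q\|g_Q\|_{\ell;B_Q}\one_Q\Big\|_{L^q(\R^n)}.
\]
\end{lemma}

\begin{proof}
For $0\le\varphi\in L^{q'}(\R^n)$, H\"older's inequality gives
\[
 \int_{\R^n}g_Q\varphi\dd x\le|B_Q|\,\|g_Q\|_{\ell;B_Q}\|\varphi\|_{\ell';B_Q}\le c\,\|g_Q\|_{\ell;B_Q}\int_QM_{\ell'}\varphi\dd x.
\]
Sum over $Q$, and use that $M_{\ell'}$ is bounded on $L^{q'}$ because $\ell'<q'$.
\end{proof}

\subsection{The homogeneous problem}\label{S:hom}
Let $u\in W^{s,p}(B)\cap L^{p-1}_{sp}(\R^n)$, and let $X$ be the space of functions in $W^{s,p}(\R^n)$ that vanish a.e.\ outside $\frac12B$. There is a unique $v\in u+X$ such that
\begin{equation}\label{eq:repl}
 \iint_{\R^n\times\R^n}J(\delta v)\,\delta\varphi\dd\mu=0\qquad\text{for all }\varphi\in X;
\end{equation}
see \cite[Proposition~2.12]{BLS}. We call $v$ the \emph{replacement of $u$ in $\frac12B$}.

\begin{theorem}[\cite{BDLMS1,BDLMS2,DKP}]\label{thm:hom}
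Let $p>1$, $s\in\big(\frac{(p-2)_+}{p},1\big)$ and $\max\{2,p\}\le\ell<\infty$. There are $\gamma\in(0,1)$ and $c$, depending only on $n,p,s,\ell$, with the following property. If $v\in W^{s,p}(B)\cap L^{p-1}_{sp}(\R^n)$ is $(s,p)$-harmonic in $\frac12B$, then $v\in W^{1+\gamma,\ell}(\frac18B)$ and
\[
 \|\nabla v\|_{\ell;\frac18B}+\rho^{\gamma-\frac n\ell}[\nabla v]_{W^{\gamma,\ell}(\frac18B)}
 \le c\,\sfE(v;B)+\frac c\rho\Big[\|v\|_{p;B}+\Tail(v;B)\Big].
\]
\end{theorem}

Indeed, for locally bounded $v$ the left-hand side is at most
\[
 c\,\sfE(v;\tfrac14B)+\frac c\rho\Big[\|v\|_{L^\infty(\frac14B)}+\Tail(v;\tfrac14B)\Big]
\]
by \cite[Theorems~1.4 and~1.6]{BDLMS1} if $p\ge2$, and by \cite[Theorems~1.2 and~1.4]{BDLMS2} if $p<2$.\footnote{In the arXiv version of \cite[Theorem~1.4]{BDLMS2} the left-hand side of the estimate is misprinted with $u$ in place of $\nabla u$.} By the local boundedness estimate \cite[Theorem~1.1]{DKP}, see also \cite[Theorem~6.2]{Co}, $v$ is locally bounded and the last bracket is at most $c\,[\|v\|_{p;B}+\Tail(v;B)]$.

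\begin{remark}
The papers \cite{BDLMS1,BDLMS2} assume $n\ge2$. For $n=1$, apply their results to $V(x_1,x_2):=v(x_1)$ and use a finite covering. Since
\[
 \int_\R(t^2+\tau^2)^{-\frac{2+sp}2}\dd\tau=c\,|t|^{-1-sp},
\]
the energy and the tail of $V$ are controlled by the right-hand side in Theorem~\ref{thm:hom}. By the same identity, testing $V$ with $\varphi$ amounts to testing $v$ with $\int_\R\varphi\dd x_2$, so $V$ is $(s,p)$-harmonic.
\end{remark}

\section{Comparison estimate at the energy level}\label{S:comp}

From now on the assumptions of Theorem~\ref{thm:main} are in force, and $c\ge1$ depends only on $n,p,s,C_o,C_1,\chi,r$.

\subsection{Choice of parameters and normalization}
Set
\[
 \beta:=(p-1)(sp'-1)=sp-p+1\in(0,s),\qquad\text{so that}\qquad\frac{p-1}{q}=\frac1r-\frac\beta n.
\]
Condition \eqref{eq:r} says exactly that $r>1$ and $p<q<\infty$. In particular $\frac1r<\frac1{p'}+\frac sn$, and we can fix $m\in(1,r)$ with $\frac1m<\frac1{p'}+\frac sn$. Then \eqref{eq:sob} holds for $t=m'$. We put $\ell:=2q$ and take $\gamma$ from Theorem~\ref{thm:hom}.

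Given $B_R=B_R(x_o)$ as in Theorem~\ref{thm:main}, let $A$ be any number with
\[
 A>\sfE(u;B_R)+R^{-1}\|R^{sp}f\|_{r;B_R}^{\frac1{p-1}}+R^{-1}\Tail\big(u-(u)_{B_R};B_R\big).
\]
We replace $u$, $f$ and $a$ by
\[
 \frac{u(x_o+Rx)-(u)_{B_R}}{RA},\qquad\frac{R^{sp}f(x_o+Rx)}{(RA)^{p-1}},\qquad a(x_o+Rx,x_o+Ry).
\]
Then $u$ solves \eqref{eq:main} in a neighborhood of the closure of $B_1=B_1(0)$, and
\begin{equation}\label{eq:norm}
 (u)_{B_1}=0,\qquad\sfE(u;B_1)\le1,\qquad\Tail(u;B_1)\le1,\qquad\|f\|_{r;B_1}\le1.
\end{equation}
Since $R\le\min\{1,R_o\}$, condition \eqref{eq:a} shows that for every $z\in B_1$ we have $a(z,z)\in[C_o,C_1]$ and, for a.e.\ $(x,y)$,
\begin{equation}\label{eq:a-norm}
 |a(x,y)-a(z,z)|\le C_1\,\omega\big(\max\{|x-z|,|y-z|\}\big),\qquad\omega(t):=\min\{1,t\}^\chi.
\end{equation}
This remains true if $\chi$ is decreased, so we may assume $\chi<\beta$. It now suffices to prove
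\begin{equation}\label{eq:goal}
 \nabla u\in L^q(B_{1/2})\qquad\text{and}\qquad\|\nabla u\|_{L^q(B_{1/2})}\le c.
\end{equation}

\subsection{Scaled size of the datum and of the solution}
Let $\bar f:=(1+|f|)\one_{B_1}$. For a ball $B\subset B_1$ of radius $\rho$ we define
\[
 \sfF(B):=\big(\rho^\beta\|\bar f\|_{m;B}\big)^{\frac1{p-1}},\qquad
 \Lambda(B):=\sup_{B\subset B'\subset B_1}\big[\sfE(u;B')+\sfF(B')\big],
\]
where the supremum is taken over balls. Note that $\Lambda(B)\ge\sfF(B_1)\ge1$, and that $\Lambda(B)$ can only grow when $B$ shrinks. From \eqref{eq:norm}, H\"older's inequality and $q>p$ we obtain the crude bounds
\begin{equation}\label{eq:crude}
 \rho^{\frac\beta{p-1}}\le\sfF(B)\le c\,\rho^{-\frac nq},\qquad\Lambda(B)\le c\,\rho^{-1-\frac np}.
\end{equation}
The lower bound is the reason for adding $1$ to $|f|$. It will allow us to treat the oscillation of the coefficient as part of the datum.

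\begin{lemma}\label{lem:hedberg}
The function $\sfW:=(M_m\bar f)^{r/q}$ satisfies $\|\sfW\|_{L^q(\R^n)}\le c$. For a.e.\ $x\in B_1$ there is $\rho_x>0$ such that every ball $B$ with $x\in B\subset B_1$ satisfies
\[
 \sfF(B)\le c\,\sfW(x)\min\bigg\{\Big(\frac\rho{\rho_x}\Big)^{\frac\beta{p-1}},\Big(\frac{\rho_x}\rho\Big)^{\frac nq}\bigg\}.
\]
\end{lemma}

\begin{proof}
The first claim follows from the maximal theorem, since $m<r$. If $M_m\bar f(x)$ is finite, let $\rho_x:=(M_m\bar f(x))^{-r/n}$. We have $\sfF(B)\le(\rho^\beta M_m\bar f(x))^{1/(p-1)}$ by definition, and $\sfF(B)\le c\rho^{-n/q}$ by \eqref{eq:crude}. These are the two asserted bounds, because
\[
 \big(\rho_x^\beta M_m\bar f(x)\big)^{\frac1{p-1}}=\rho_x^{-\frac nq}=\sfW(x).\qedhere
\]
\end{proof}

\subsection{Tail estimate}
We call $B=B_\rho(z)$ \emph{admissible} if $|z|<\frac34$ and $\rho\le\frac14$.

\begin{lemma}\label{lem:tail}
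Let $B=B_\rho(z)$ be admissible, $\Lambda:=\Lambda(B)$ and $\bar u:=u-(u)_B$. Then
\begin{equation}\label{eq:wtail}
 \int_{\R^n\setminus B}\omega(|y-z|)\frac{|\bar u(y)|^{p-1}}{|y-z|^{n+sp}}\dd y\le c\,\rho^{\chi-\beta}\Lambda^{p-1},
\end{equation}
and
\begin{equation}\label{eq:tail}
 \|\bar u\|_{p;B}+\Tail(\bar u;B)\le c\,\rho\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Choose $i\in\N_0$ with $\frac18<2^i\rho\le\frac14$, so that $2^iB\subset B_1$. Applying Poincar\'e's inequality on $B,2B,\dots,2^jB$ and adding up the differences of consecutive means, we get
\[
 \|\bar u\|_{p;2^jB}\le c\sum_{k=0}^j2^k\rho\,\sfE(u;2^kB)\le c\,2^j\rho\Lambda\qquad\text{for }0\le j\le i.
\]
Hence the annulus $2^jB\setminus2^{j-1}B$ contributes at most $c(2^j\rho)^{\chi-\beta}\Lambda^{p-1}$ to \eqref{eq:wtail}. Since $\chi<\beta$, these contributions sum to at most $c\rho^{\chi-\beta}\Lambda^{p-1}$.

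Outside $2^iB$ we have $1+|y|\le15|y-z|$. By \eqref{eq:norm} and \eqref{eq:poin}, $\|u\|_{p;B_1}\le c$, and therefore
\[
 \int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\dd y\le c,\qquad|(u)_B|\le|(u)_{2^iB}|+\|\bar u\|_{p;2^iB}\le c\Lambda.
\]
Thus $\R^n\setminus2^iB$ contributes at most $c\Lambda^{p-1}\le c\rho^{\chi-\beta}\Lambda^{p-1}$, which proves \eqref{eq:wtail}. Finally, \eqref{eq:tail} follows from the case $j=0$ above and from \eqref{eq:wtail}, since $\omega(|y-z|)\ge\rho^\chi$ outside $B$.
\end{proof}

\subsection{Comparison estimate}
This is the only place where the equation for $u$ is used.

\begin{proposition}\label{prop:comp}
There is $\kappa=\kappa(n,p,s,\chi)\in(0,1)$ such that for every admissible ball $B$, the replacement $v$ of $u$ in $\frac12B$ satisfies
\begin{align}
 \sfE(u-v;B)+\rho^{-1}\|u-v\|_{p;B}&\le c\,\Lambda(B)^{1-\kappa}\,\sfF(B)^\kappa,\label{eq:close}\\
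 \|\nabla v\|_{\ell;\frac18B}+\rho^{\gamma-\frac n\ell}[\nabla v]_{W^{\gamma,\ell}(\frac18B)}&\le c\,\Lambda(B).\label{eq:smooth}
\end{align}
\end{proposition}

\begin{proof}
Let $B=B_\rho(z)$ and abbreviate
\[
 w:=u-v,\quad\sfD:=\sfE(w;B),\quad\Lambda:=\Lambda(B),\quad\sfF:=\sfF(B),\quad\bar u:=u-(u)_B,\quad a_o:=a(z,z).
\]
Recall that $[h]_{W^{s,p}(B)}^p=|B|\rho^{1-\beta}\sfE(h;B)^p$. Testing \eqref{eq:main} and \eqref{eq:repl} with $w$ gives
\begin{equation}\label{eq:test}
 a_o\iint_{\R^n\times\R^n}\big(J(\delta u)-J(\delta v)\big)\delta w\dd\mu
 =2\int_Bfw\dd x+\iint_{\R^n\times\R^n}(a_o-a)J(\delta u)\,\delta w\dd\mu.
\end{equation}
By H\"older's inequality and \eqref{eq:sob},
\[
 \int_B|fw|\dd x\le|B|\,\|f\|_{m;B}\|w\|_{m';B}\le c\,|B|\rho^{1-\beta}\,\sfF^{p-1}\sfD.
\]
By \eqref{eq:a-norm} and H\"older's inequality, the part of the last integral in \eqref{eq:test} over $B\times B$ is at most
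\[
 C_1\rho^\chi[u]_{W^{s,p}(B)}^{p-1}[w]_{W^{s,p}(B)}\le c\,|B|\rho^{1-\beta}\rho^\chi\Lambda^{p-1}\sfD.
\]
In the remaining part we may assume by symmetry that $x\in\frac12B$ and $y\notin B$, so that $|x-y|\ge\frac12|y-z|$. By \eqref{eq:a-norm}, Lemma~\ref{lem:tail} and \eqref{eq:sob}, this part is at most
\begin{align*}
 c\int_B|w(x)|&\int_{\R^n\setminus B}\omega(|y-z|)\frac{|\bar u(x)|^{p-1}+|\bar u(y)|^{p-1}}{|y-z|^{n+sp}}\dd y\dd x\\
 &\le c\,|B|\,\|w\|_{p;B}\Big[\rho^{\chi-sp}\|\bar u\|_{p;B}^{p-1}+\rho^{\chi-\beta}\Lambda^{p-1}\Big]
 \le c\,|B|\rho^{1-\beta}\rho^\chi\Lambda^{p-1}\sfD.
\end{align*}
Altogether, the right-hand side of \eqref{eq:test} is bounded by $c\,|B|\rho^{1-\beta}\eta\,\Lambda^{p-1}\sfD$, where
\[
 \eta:=\tfrac12\big[(\sfF/\Lambda)^{p-1}+\rho^\chi\big]\in(0,1].
\]
The integrand on the left of \eqref{eq:test} is non-negative, and $a_o\ge C_o$. We apply Lemma~\ref{lem:alg} with $\xi=\delta u$, $\zeta=\delta v$ and $\eps=\sqrt\eta$, integrate over $B\times B$, and divide by $|B|\rho^{1-\beta}\Lambda^p$. This yields
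\[
 (\sfD/\Lambda)^p\le c\sqrt\eta\,\big(1+\sfD/\Lambda\big).
\]
As $p>1$, we infer first $\sfD\le c\Lambda$ and then $\sfD\le c\,\eta^{1/(2p)}\Lambda$. By \eqref{eq:crude} we have $\rho^N\le c\,\sfF/\Lambda$ with $N:=sp'+\frac np$. Since $\sfF\le\Lambda$, it follows that
\[
 \sfD\le c\,(\sfF/\Lambda)^\kappa\Lambda,\qquad\kappa:=\tfrac1{2p}\min\big\{p-1,\tfrac\chi N\big\}.
\]
Together with \eqref{eq:sob} this proves \eqref{eq:close}.

The function $\bar v:=v-(u)_B=\bar u-w$ is $(s,p)$-harmonic in $\frac12B$ and equals $\bar u$ outside $B$. By \eqref{eq:tail} and \eqref{eq:close},
\[
 \sfE(\bar v;B)+\rho^{-1}\big[\|\bar v\|_{p;B}+\Tail(\bar v;B)\big]\le c\Lambda,
\]
and Theorem~\ref{thm:hom} gives \eqref{eq:smooth}.
\end{proof}

\section{Proof of the gradient estimate}\label{S:proof}

\subsection{Dyadic replacements}
Tile $\R^n$ by congruent half-open cubes of diameter $d_0:=2^{-6}$. Let $\cD_0$ consist of those that meet $B_{1/2}$, and let $U\subset B_{3/4}$ be their union. Let $\cD_k$ be the family of their dyadic subcubes of diameter $d_k:=2^{-k}d_0$.

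For $Q\in\cD_k$ the ball $B_Q$ has radius $d_k$, and $B_Q^*:=16B_Q$ is admissible. We denote by $v_Q$ the replacement of $u$ in $\frac12B_Q^*$. Thus \eqref{eq:smooth} controls $\nabla v_Q$ on $2B_Q$. If $k\ge1$, the center of the parent $\widehat Q\in\cD_{k-1}$ is at distance $\frac12d_k$ from that of $Q$, so that
\begin{equation}\label{eq:nest}
 \lambda B_Q\subset\lambda B_{\widehat Q}\qquad\text{for every }\lambda\ge1.
\end{equation}
For $Q\in\cD_0$ we put $v_{\widehat Q}:=0$. Now define
\[
 g_Q:=\Big(|\nabla v_Q-\nabla v_{\widehat Q}|+\sfE(u-v_Q;B_Q)\Big)\one_{B_Q}.
\]
Fix $K\in\N$ and set
\[
 G_K:=\sum_{k=0}^K\sum_{Q\in\cD_k}g_Q,\qquad\Lambda_K:=\sum_{Q\in\cD_K}\Lambda(B_Q^*)\one_Q.
\]
By \eqref{eq:crude} we have $\Lambda_K\in L^q(\R^n)$. We shall estimate each of $G_K$ and $\Lambda_K$ by the other, with constants independent of $K$.

\subsection{Comparison of consecutive replacements}
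Let $\theta:=\frac{\kappa\gamma}{n+1+\gamma}\in(0,\kappa)$. We claim that
\begin{equation}\label{eq:incr}
 \|g_Q\|_{\ell;B_Q}\le
 \begin{cases}
 c&\text{if }Q\in\cD_0,\\[2pt]
 c\,\Lambda(B_Q^*)^{1-\theta}\,\sfF(B_{\widehat Q}^*)^\theta&\text{if }Q\in\cD_k,\ k\ge1.
 \end{cases}
\end{equation}
The first case follows from Proposition~\ref{prop:comp} and \eqref{eq:crude}. In the second, write $\Lambda:=\Lambda(B_Q^*)$ and $\sigma:=\sfF(B_{\widehat Q}^*)/\Lambda$. By \eqref{eq:nest},
\[
 \Lambda(B_{\widehat Q}^*)\le\Lambda,\qquad\sfF(B_Q^*)\le c\,\sfF(B_{\widehat Q}^*),\qquad0<\sigma\le1.
\]
We apply Proposition~\ref{prop:comp} on both $B_Q^*$ and $B_{\widehat Q}^*$. For the difference
\[
 h:=v_Q-v_{\widehat Q}=(u-v_{\widehat Q})-(u-v_Q)
\]
it gives
\[
 d_k^{-1}\|h\|_{1;2B_Q}\le c\,\sigma^\kappa\Lambda,\qquad d_k^{\gamma-\frac n\ell}[\nabla h]_{W^{\gamma,\ell}(2B_Q)}\le c\,\Lambda.
\]
Lemma~\ref{lem:interp} with $t=\sigma^{\kappa/(n+1+\gamma)}$ yields $\|\nabla h\|_{\ell;B_Q}\le c\,\sigma^\theta\Lambda$. Since also $\sfE(u-v_Q;B_Q)\le c\,\sigma^\kappa\Lambda\le c\,\sigma^\theta\Lambda$ by \eqref{eq:close}, this proves \eqref{eq:incr}.

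\subsection{Summation over the scales}
A point $x\in U$ lies in exactly one cube $Q_k\in\cD_k$ for each $k$, and $\Lambda(B_{Q_k}^*)\le\Lambda_K(x)$ for $k\le K$. The radii of the balls $B_{Q_k}^*$ form a geometric sequence, so Lemma~\ref{lem:hedberg} gives
\[
 \sum_{k=0}^\infty\sfF(B_{Q_k}^*)^\theta\le c\,\sfW(x)^\theta\qquad\text{for a.e.\ }x\in U.
\]
In view of \eqref{eq:incr}, this means that
\[
 \sum_{k=0}^K\sum_{Q\in\cD_k}\|g_Q\|_{\ell;B_Q}\one_Q\le c\,\one_U+c\,\Lambda_K^{1-\theta}\,\sfW^\theta\qquad\text{a.e.\ in }\R^n.
\]
By Lemma~\ref{lem:dual}, H\"older's inequality and $\|\sfW\|_{L^q}\le c$, we conclude that
\begin{equation}\label{eq:G}
 \|G_K\|_{L^q(\R^n)}\le c+c\,\|\Lambda_K\|_{L^q(\R^n)}^{1-\theta}.
\end{equation}

\subsection{Telescoping}
Next we show that
\begin{equation}\label{eq:Lambda}
 \Lambda_K\le c\,\big(1+\sfW+M_pG_K\big)\qquad\text{a.e.\ in }U.
\end{equation}
Let $x\in U$, let $Q_k\ni x$ be as above, and let $k\le K$. On $B_{Q_k}$ we have
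\[
 \nabla v_{Q_k}=\sum_{j=0}^k\big(\nabla v_{Q_j}-\nabla v_{\widehat Q_j}\big),
\]
and $B_{Q_k}\subset B_{Q_j}$ for $j\le k$ by \eqref{eq:nest}. Therefore $|\nabla v_{Q_k}|+\sfE(u-v_{Q_k};B_{Q_k})\le G_K$ on $B_{Q_k}$, and \eqref{eq:poin} gives
\begin{equation}\label{eq:tele}
\begin{aligned}
 \sfE(u;B_{Q_k})&\le c\,\|\nabla v_{Q_k}\|_{p;B_{Q_k}}+\sfE(u-v_{Q_k};B_{Q_k})\\
 &\le c\,\|G_K\|_{p;B_{Q_k}}\le c\,M_pG_K(x).
\end{aligned}
\end{equation}
Now let $B$ be any ball in the supremum that defines $\Lambda_K(x)$, that is, $B_{Q_K}^*\subset B\subset B_1$. Then $x\in B$, and $\sfF(B)\le c\,\sfW(x)$ by Lemma~\ref{lem:hedberg}. If its radius satisfies $\rho>\frac14d_0$, then $\sfE(u;B)\le c$ by \eqref{eq:crude}. Otherwise choose $k\ge0$ with $\frac18d_k<\rho\le\frac14d_k$; we have $k\le K$ because $\rho\ge16d_K$. Every point of $B$ is at distance less than $2\rho+\frac12d_k\le d_k$ from the center of $Q_k$. Hence $B\subset B_{Q_k}$, the two radii are comparable, and \eqref{eq:tele} gives $\sfE(u;B)\le c\,M_pG_K(x)$. This proves \eqref{eq:Lambda}.

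\subsection{Conclusion}
Since $q>p$, the operator $M_p$ is bounded on $L^q$. Thus \eqref{eq:Lambda} and \eqref{eq:G} yield
\[
 \|\Lambda_K\|_{L^q(\R^n)}\le c+c\,\|\Lambda_K\|_{L^q(\R^n)}^{1-\theta}.
\]
The norm is finite, so $\|\Lambda_K\|_{L^q(\R^n)}\le c$ with $c$ independent of $K$.

Let $x\in B_{1/2}$, and let $Q\in\cD_K$ contain $x$. Then $B_{d_K}(x)\subset B_Q^*$. Since $\nabla\phi_{d_K}$ has integral zero, Poincar\'e's inequality gives
\[
 |\nabla(u*\phi_{d_K})(x)|\le\frac c{d_K}\big\|u-(u)_{B_Q^*}\big\|_{1;B_Q^*}\le c\,\sfE(u;B_Q^*)\le c\,\Lambda_K(x).
\]
Hence the gradients of the mollifications $u*\phi_{d_K}$ are bounded by $c$ in $L^q(B_{1/2})$. As $K\to\infty$ the mollifications converge to $u$ in $L^1(B_{1/2})$, and weak compactness gives \eqref{eq:goal}. By Poincar\'e's inequality, $u\in W^{1,q}(B_{1/2})$.

Scaling back and letting $A$ decrease to its lower bound, we obtain \eqref{eq:est}. Every point of $\Omega$ is the center of a ball $B_R$ to which this applies, so $u\in W^{1,q}_{\loc}(\Omega)$. The proof of Theorem~\ref{thm:main} is complete.\qed

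\begin{thebibliography}{99}

\bibitem{AM} E.~Acerbi and G.~Mingione. Gradient estimates for a class of parabolic systems. \emph{Duke Math. J.} 136 (2007), 285--320.

\bibitem{BT} A.~Biswas and E.~Topp. Lipschitz regularity of fractional $p$-Laplacian. \emph{Ann. PDE} 11 (2025), Paper No.~27.

\bibitem{BDLMS1} V.~B\"ogelein, F.~Duzaar, N.~Liao, G.~Molica Bisci, and R.~Servadei. Regularity for the fractional $p$-Laplace equation. \emph{J. Funct. Anal.} 289 (2025), Paper No.~111078. Theorem numbers refer to arXiv:2406.01568.

\bibitem{BDLMS2} V.~B\"ogelein, F.~Duzaar, N.~Liao, G.~Molica Bisci, and R.~Servadei. Gradient regularity for $(s,p)$-harmonic functions. \emph{Calc. Var. Partial Differential Equations} 64 (2025), Paper No.~253. Theorem numbers refer to arXiv:2409.02012.

\bibitem{BDLM25} V.~B\"ogelein, F.~Duzaar, N.~Liao, and K.~Moring. Gradient estimates for the fractional $p$-Poisson equation. \emph{J. Math. Pures Appl. (9)} 204 (2025), Paper No.~103764.

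\bibitem{BDLM26} V.~B\"ogelein, F.~Duzaar, N.~Liao, and K.~Moring. Sharp gradient integrability for $(s,p)$-Poisson type equations. arXiv:2602.08944.

\bibitem{Bo} B.~Bojarski. Remarks on Sobolev imbedding inequalities. In \emph{Complex analysis, Joensuu 1987}, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

\bibitem{BL} L.~Brasco and E.~Lindgren. Higher Sobolev regularity for the fractional $p$-Laplace equation in the superquadratic case. \emph{Adv. Math.} 304 (2017), 300--354.

\bibitem{BLS} L.~Brasco, E.~Lindgren, and A.~Schikorra. Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case. \emph{Adv. Math.} 338 (2018), 782--846.

\bibitem{CP} L.~Caffarelli and I.~Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CZ} A.~P.~Calder\'on and A.~Zygmund. On the existence of certain singular integrals. \emph{Acta Math.} 88 (1952), 85--139.

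\bibitem{Co} M.~Cozzi. Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes. \emph{J. Funct. Anal.} 272 (2017), 4762--4837.

\bibitem{DKP} A.~Di Castro, T.~Kuusi, and G.~Palatucci. Local behavior of fractional $p$-minimizers. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 33 (2016), 1279--1299.

\bibitem{DKLN-diff} L.~Diening, K.~Kim, H.-S.~Lee, and S.~Nowak. Higher differentiability for the fractional $p$-Laplacian. \emph{Math. Ann.} 391 (2025), 5631--5693.

\bibitem{DKLN-pot} L.~Diening, K.~Kim, H.-S.~Lee, and S.~Nowak. Nonlinear nonlocal potential theory at the gradient level. arXiv:2402.04809.

\bibitem{DN} L.~Diening and S.~Nowak. Calder\'on--Zygmund estimates for the fractional $p$-Laplacian. \emph{Ann. PDE} 11 (2025).

\bibitem{DPV} E.~Di Nezza, G.~Palatucci, and E.~Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.} 136 (2012), 521--573.

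\bibitem{GJS} D.~Giovagnoli, D.~Jesus, and L.~Silvestre. $C^{1+\alpha}$ regularity for fractional $p$-harmonic functions. arXiv:2509.26565.

\bibitem{He} L.~I.~Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{Iw} T.~Iwaniec. Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators. \emph{Studia Math.} 75 (1983), 293--312.

\bibitem{KM} T.~Kuusi and G.~Mingione. Linear potentials in nonlinear potential theory. \emph{Arch. Ration. Mech. Anal.} 207 (2013), 215--246.

\bibitem{LOS} H.-S.~Lee, J.~Ok, and K.~Song. $C^{1,\alpha}$-regularity of weak solutions to the fractional $p$-Laplace equation in the full parameter range. arXiv:2612.21576.

\bibitem{LZ1} Y.~Li and C.~Zhang. Gradient estimates for the fractional $p$-Laplacian in the superquadratic regime. arXiv:2609.06924.

\bibitem{LZ2} Y.~Li and C.~Zhang. Riesz gradient estimates and sharp Lorentz bounds for the fractional $p$-Laplacian. arXiv:2612.44330.

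\bibitem{SWW} O.~Saari, H.-Y.~Wang, and Y.~Wei. Sparse gradient bounds for divergence form elliptic equations. arXiv:2402.16213.

\bibitem{SS} A.~Sen and F.~Sk. Calder\'on--Zygmund type estimates for fractional $p$-Poisson equations in the subquadratic case. arXiv:2612.00382.

\bibitem{ST} J.-O.~Str\"omberg and A.~Torchinsky. \emph{Weighted Hardy spaces}. Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{Wang} X.-J.~Wang. Schauder estimates for elliptic and parabolic equations. \emph{Chinese Ann. Math. Ser. B} 27 (2006), 637--642.

\end{thebibliography}
\end{document}
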